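\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Identification of Beliefs and Information Sets under Rational Inattention from Local Price Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that choice probabilities on an arbitrarily small set of prices can reveal which covariates decision makers know and what they believe about the others. Whatever the cost of information, demand has a symmetric Slutsky matrix once it is averaged over states with the decision makers' own prior. We prove that in a Rational Inattention--Additive Random Utility Model, with a generic distribution of unobserved tastes and costs, no other prior has this property. The prior, the information set and the payoff from prices are then nonparametrically identified, even among models with arbitrary information costs. Neither large support nor a cost shifter is needed. With finitely many states and linear price effects, the prior can be estimated at the parametric rate.
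\end{abstract}

\section{Introduction}

People often choose among a few alternatives without knowing everything that matters about them. In the rational inattention model of \citet{MM}, a decision maker (DM) starts from what she knows, holds a prior over the rest, and pays for further information. To take this model to data one must say what the DMs know and what they believe. Neither is observed, and applications normally assume both.

\citet{KZ} add observed and unobserved heterogeneity to the model, obtaining the Rational Inattention--Additive Random Utility Model (RI-ARUM). They identify the prior when unobserved heterogeneity is absent. When it is present, their results for the known payoffs need a prior that is given to the Econometrician or is close to correct, and they doubt that the prior itself can be identified without very strong restrictions. They also take the classification of the covariates as given, and pose its identification as an open problem. We show that the prior, and the division of covariates into known and unknown, can both be recovered from local variation in prices.

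First, we find the sharp restriction that conditional choice probabilities (CCPs) place on beliefs when information costs are unrestricted. Averaged over states with the prior, demand must be a subgradient of a convex function of the known payoffs. Its Slutsky matrix is then symmetric. In a given state it need not be, because prices change what the DM chooses to learn. Symmetry is thus a system of \emph{linear} equations in the prior, and it survives any heterogeneity in tastes and information costs.

Second, we prove that for a DM with Shannon costs no false prior solves these equations at all payoffs and costs (Theorem \ref{th:rigid}). This is the mathematical core of the paper. A false prior is exposed at payoffs where a new alternative is about to enter the DM's consideration set.

Third, we show that aggregation generically preserves this information, however small the range of observed prices (Theorem \ref{th:main}). The DMs' beliefs are then the solutions with minimal support, and those supports are the cells of their information partition. Genericity refers only to the true distribution of tastes and costs. Competing explanations may use any distribution and any information technology.

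Fourth, we treat two special cases. With a cost shifter and a normal component in tastes, the prior is identified without a genericity qualification. With finitely many states and linear price effects, the partition and the beliefs can be read off the null space of one matrix, which gives a $\sqrt n$-consistent estimator.

Two substantive assumptions are maintained. DMs who know the same covariates share a prior, which may be wrong and does not depend on prices. They also understand the distribution of those payoff components that the Econometrician never observes. Both are also assumed in Theorem 5.7 of \citet{KZ}, where in addition the prior is known.

The restriction we use is an envelope property. It goes back to \citet{McF} for random utility, and is a form of the no improving attention cycles condition of \citet{CD}, who take the prior as known. \citet{KZ} likewise average CCPs with a known prior, and \citet{AR} use symmetry to identify utility indices. What is new here is that the restriction determines the prior and the information set. The idea that asymmetric demand responses reveal limited attention is due to \citet{AA}, who identify consideration probabilities. \citet{Csaba} studies substitution patterns under rational inattention.

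Among other identification results, \citet{Wang} recovers the distribution of uncertain tastes and the information cost under correct beliefs, using a shifter that drives the cost to zero. \citet{Liao} identifies priors from market shares when the distribution of private tastes is known. \citet{GS} leave information unrestricted and obtain identified sets for parametric payoffs and priors. \citet{Lu} separates beliefs from utilities by comparing two sources of information. Information sets are tested by \citet{DM} under rational expectations, and hidden attributes are detected by \citet{ACZ} in a class of search models.

Section \ref{sec:class} introduces the general class of models. Section \ref{sec:model} states the RI-ARUM and analyses a single DM. Section \ref{sec:id} contains the identification results. Proofs are collected in the appendices.

We use the following notation. The alternatives are $\J=\{0,\ldots,J\}$ with $J\ge2$. The unit vectors of $\R^{\J}$ are $\iota_j$ and its probability simplex is $\Delta$. For $S\subseteq\J$, $\Delta_S$ is the face supported on $S$, and $H_S$ is the space of vectors supported on $S$ that sum to zero. Payoff vectors are taken modulo constant vectors, and are identified with $\R^J$ by setting coordinate $0$ to zero. When probabilities are viewed as a vector field on $\R^J$, coordinate $0$ is dropped. A locally bounded field $f$ is \emph{curl-free} on an open set if
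\[
\int(f_j\,\partial_k\psi-f_k\,\partial_j\psi)=0
\]
for all $j,k$ and all $C^1$ functions $\psi$ with compact support in that set. For $C^1$ fields this means that the Jacobian is symmetric. The property is preserved by linear combinations and by locally bounded pointwise limits.

\section{A class of information acquisition models}\label{sec:class}

The covariates are $x=(x_1,\ldots,x_J)$ and $\omega$. The scalar $x_j$ is known to the DM and shifts the payoff of alternative $j$ only; one may think of minus its price. The \emph{state} $\omega$ collects all other covariates and lies in a compact metric space $\Omega$. The Econometrician is not told which features of $\omega$ the DMs know. She observes
\[
\Phi_j(x,\omega)=\Pr(Y=j\mid x,\omega),\qquad (x,\omega)\in\mathcal X\times\Omega,
\]
where $\mathcal X$ is a compact box with non-empty interior, which may be arbitrarily small.

A \emph{belief} is a probability measure $\nu$ on $\Omega$. An \emph{index} is a map $h(x)=(h_1(x_1),\ldots,h_J(x_J))$ whose components are $C^2$ with positive derivatives. An \emph{information acquisition model} consists of a partition of $\Omega$ into cells and, for each cell, a belief $\nu$ concentrated on it, an index $h$ and a distribution of types.

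A DM knows $x$, her type and the cell containing $\omega$. Her type specifies a private state $\xi$ and its conditional law given $\omega$, which she perceives correctly. It also specifies payoffs $h_j(x_j)+V_j(\omega,\xi)$, with $h_0=0$, and a set of experiments about $(\omega,\xi)$ with their costs. These objects are arbitrary, but only $h$ depends on $x$. The DM chooses an experiment and an action rule to maximise expected payoff net of cost. We assume that the maximum is finite and attained, and that choices are measurable in the type. Free private signals are allowed, so beliefs may differ across DMs before any costly learning takes place.

Write $\Phi_\nu(x)=\int\Phi(x,\omega)\,\nu(d\omega)$. We call $(h,\nu)$ \emph{admissible} if there is a convex $Q:\R^J\to\R$ with
\[
\Phi_\nu(x)\in\partial Q(h(x))\qquad\text{for all }x\in\mathcal X .
\]
A belief is admissible if it belongs to an admissible pair.

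\begin{theorem}\label{th:sharp}
(i) In every information acquisition model that generates $\Phi$, the pair $(h,\nu)$ of each cell is admissible, and $Q\circ h$ can be taken to be average net surplus up to a constant.

(ii) Suppose all $J+1$ CCPs are bounded away from zero. Take any partition, an admissible pair for each cell with $\nu$ concentrated on that cell, and any bounded measurable $u_1:\Omega\to\R^J$. Then $\Phi$ is generated by a model with these cells and pairs, in which payoffs depend on $\omega$ through the additive term $u_1(\omega)$.

(iii) If $(h,\nu)$ is admissible and $\Phi_\nu$ is continuous, then $\partial_j(Q\circ h)=h_j'\Phi_{\nu,j}$. In particular,
\begin{equation}\label{eq:sym}
\bigl(h_j'(x_j)\,\Phi_{\nu,j}(x)\bigr)_{j=1}^J\ \text{ is curl-free on }\operatorname{int}\mathcal X .
\end{equation}
\end{theorem}

Admissibility therefore describes the identified set. This set can be large. If experiments do not respond to prices, every belief on a cell is admissible. Identification has to come from the response of attention to prices. It also needs the common prior, as the next result shows.

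\begin{corollary}\label{cor:two}
Let $\Phi$ be continuous and positive. For any index, any two distinct beliefs and any interior $x^*$, the CCPs near $x^*$ are generated by a population with that index in which half the DMs hold each belief.
\end{corollary}

\section{The Econometric Model}\label{sec:model}

The data are generated by an RI-ARUM. The DM knows $z=\zeta(\omega)$, where the unknown map $\zeta$ is onto a compact metric space $\mathcal Z$. Her belief $\pi_z$ is concentrated on the cell $\zeta^{-1}(z)$. Her known payoffs, uncertain payoffs and unit cost of mutual information are
\[
V_0=u_0(x,z)+\varepsilon_0,\qquad V_1=u_1(\omega)+\varepsilon_1,\qquad \Lambda=\lambda(z)+\varepsilon_2 .
\]
She knows her type $(\varepsilon_0,\varepsilon_2)$, whose law given $(x,\omega)$ is a distribution $F_z$ on $\mathcal E=\R^J\times[0,\infty)$. The shock $\varepsilon_1$, which may be zero, is independent of everything else, and she knows its law. None of these objects is known to the Econometrician.

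\begin{assumption}\label{as:reg}
(i) Each $u_0(\cdot,z)$ is an index. The maps $\zeta$, $u_0$, $\nabla_xu_0$, $u_1$ and $\lambda>0$ are continuous, and $z\mapsto\pi_z$ is weakly continuous.
(ii) $E\exp(c\|\varepsilon_1\|)<\infty$ for some $c>0$.
(iii) Under each prior, $V_1$ has a non-singular covariance matrix, and $1,e^{\theta V_{1,1}},\ldots,e^{\theta V_{1,J}}$ are linearly independent for every $\theta>0$.
\end{assumption}

\begin{assumption}\label{as:var}
Under each prior, the variances $\Var(V_{1,j}-V_{1,k})$, $0\le j<k\le J$, are not all equal.
\end{assumption}

Linear independence is the usual condition for a unique optimal strategy. Assumption \ref{as:var} excludes a single ray of covariance matrices. It holds, for example, if the $u_{1,j}(\omega)$, $j\ge1$, are non-degenerate and uncorrelated, and $\varepsilon_1$ consists of differences of i.i.d.\ shocks. Priors may be discrete or continuous. Both assumptions are maintained from now on.

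\subsection{Kinks in the DM's choice probabilities}

Fix a cell and drop $z$. Write $v$ for the known payoffs, $V=V_1$, $\theta=1/\Lambda$ and $\tau_j=e^{\theta V_j}$. Let $E_\pi$ be the prior expectation, and let $m$ and $\Sigma$ be the prior mean and covariance matrix of $(V_j)_{j\in\J}$.

By \citet{MM}, as restated in Lemmas 2.1 and 2.2 of \citet{KZ}, the DM chooses $j$ with probability $q_j\tau_j/(q\cdot\tau)$ given $V$. Here $q=q(v,\theta)\in\Delta$ has $q_j\propto P^0_je^{\theta v_j}$, and $P^0$ is the unique maximiser on $\Delta$ of
\begin{equation}\label{eq:prog}
E_\pi\log\sum_{j\in\J}P^0_je^{\theta v_j}\tau_j .
\end{equation}
Her CCPs in state $\omega$ are therefore
\[
P(v,\theta,\omega)=p(q(v,\theta),\theta,\omega),\qquad p_j(q,\theta,\omega)=E\Bigl[\frac{q_j\tau_j}{q\cdot\tau}\Bigm|\omega\Bigr].
\]
By the maximum theorem they are jointly continuous, also across cells. Let $p_\nu$ and $P_\nu$ be the averages over $\omega$ with respect to a candidate belief $\nu$ on the cell. The weights $q(v,\theta)$ are always those induced by the true prior.

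We describe the solution by inverting $v\mapsto q$, as \citet[Theorem 2.1]{KZ} do for interior solutions. Put
\[
g_j(q,\theta)=E_\pi\frac{\tau_j}{q\cdot\tau},\qquad T_j(q,\theta)=-\theta^{-1}\log g_j(q,\theta).
\]
The \emph{kink} of a function $f$ at $v$ is the function of $y$ given by
\[
\K f(v;y)=\lim_{s\downarrow0}\frac{f(v+sy)+f(v-sy)-2f(v)}{s}.
\]
It vanishes where $f$ is differentiable. We often suppress $\theta$.

\begin{lemma}\label{lem:geo}
There is $\theta_0>0$ such that, for $0<\theta\le\theta_0$ and uniformly over cells:

(i) $q(v)$ is the unique $q\in\Delta$ with $v=T(q)-r$ for some $r\ge0$ satisfying $r\cdot q=0$.

(ii) In $C^1(\Delta)$, modulo constant vectors,
\begin{equation}\label{eq:T}
T_j(q,\theta)=-m_j+\theta\bigl[(\Sigma q)_j-\Sigma_{jj}/2\bigr]+O(\theta^2).
\end{equation}
For $q\in\Delta_S$ and any $y$, there is a unique $L_Sy\in H_S$ such that $\nabla T(q)L_Sy-y$ is constant on $S$.

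(iii) $q(\cdot)$ is Lipschitz and directionally differentiable. At almost every $v$ its Jacobian is $L_S$, with $S=\supp q(v)$.

(iv) Let $k\in S$ and $\supp q^*=S\setminus k$. Let $v^*=T(q^*)-r$, where $r$ is zero on $S$ and positive elsewhere. Then
\begin{equation}\label{eq:kink}
\K q(v^*;y)=\sgn\bigl((L_Sy)_k\bigr)\,(L_S-L_{S\setminus k})y,
\end{equation}
and $L_Sy=L_{S\setminus k}y$ whenever $(L_Sy)_k=0$.
\end{lemma}

The support of $q$ is the DM's consideration set. We call $v^*$ in (iv) an \emph{entry point of type $(S,k,q^*)$}, since alternative $k$ is about to be considered there. On the face $\Delta_S$, the Slutsky asymmetry of $P_\nu$ is measured by
\[
\kappa_S(q)(\eta,\eta')=(\nabla p_\nu\,\eta)\cdot(\nabla T\,\eta')-(\nabla p_\nu\,\eta')\cdot(\nabla T\,\eta),\qquad \eta,\eta'\in H_S .
\]
Indeed, $\nabla p_\nu$ maps $H_S$ into itself, so substituting $\eta=L_Sy$ and $\eta'=L_Sy'$ shows that $\nabla p_\nu L_S$ is symmetric if and only if $\kappa_S(q)=0$.

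\begin{theorem}\label{th:rigid}
Suppose $u_1$ has different laws under $\nu$ and $\pi$. Then there are $S\subseteq\J$ and $k\in S$ such that, for all sufficiently small $\theta>0$, $\kappa_{S'}$ vanishes on $\Delta_{S'}$ for every proper subset $S'$ of $S$, while $\kappa_S\ne0$ on an open dense subset of $\Delta_{S\setminus k}$.
\end{theorem}

Kinks therefore expose a false belief. They also expose false marginal utilities, which enter the next result through the matrix $B$.

\begin{corollary}\label{cor:kink}
Let $B$ be a $J\times J$ diagonal matrix with positive diagonal.

(i) If $B$ is scalar and $u_1$ has the same law under $\nu$ and $\pi$, then $B\,\K P_\nu(v;\cdot)$ is curl-free for all $v$ and all $\theta\le\theta_0$.

(ii) Otherwise there are $S$ and $k$ with the following property. For all sufficiently small $\theta$ and all $q^*$ in an open dense subset of $\Delta_{S\setminus k}$, the field $B\,\K P_\nu(v^*;\cdot)$ fails to be curl-free at every entry point of type $(S,k,q^*)$.
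\end{corollary}

\section{Identification of beliefs and information sets}\label{sec:id}

For a belief $\nu$ on $\Omega$, let $\mu$ be the law of $\zeta$ under $\nu$, and let $\nu_z$ be the conditional law given $\zeta=z$. We call $\Phi$ \emph{revealing} if every pair $(h,\nu)$ that satisfies \eqref{eq:sym} has the following properties for $\mu$-almost every $z$:
\begin{enumerate}
\item[(R1)] $u_1$ has the same law under $\nu_z$ and $\pi_z$;
\item[(R2)] $h=c\,u_0(\cdot,z)+b$ for some $c>0$ and $b\in\R^J$.
\end{enumerate}
Nothing stronger is possible. States in a cell with the same $u_1$ have the same CCPs, and admissibility is unaffected by the location and scale of $h$.

\subsection{Identification from price variation alone}

We fix all primitives except $F=(F_z)$ and consider two specifications.
\begin{enumerate}
\item[(a)] $F_z$ is any continuous function of $z$.
\item[(b)] As in \citet{KZ}, neither $F_z$ nor the prior law of $u_1$ depends on $z$. The set $\mathcal Z$ is finite, and $z\mapsto(u_0(x,z),\lambda(z))$ is one-to-one for a dense set of $x$.
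\end{enumerate}
Distributions may range over all probability measures on $\mathcal E$, with the bounded Lipschitz metric, or over all densities, with the $L^1$ metric. In (a) we take the supremum of the distance over $z$. Each of these spaces is complete. A subset is \emph{residual} if it contains a countable intersection of open dense sets, and it is then dense by Baire's theorem.

\begin{theorem}\label{th:main}
Under either specification and either metric, $\Phi$ is revealing for a residual set of $F$. This remains true if only a fixed positive share of the population follows the RI-ARUM, provided that the CCPs of the others are continuous and have a continuous $x$-derivative.
\end{theorem}

If the classification of covariates is given, we can condition on the known ones and take a single cell. The theorem then identifies the prior law of $u_1$, and $u_0$ up to location and scale, among all models of Section \ref{sec:class}. The next result does without the classification.

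\begin{corollary}\label{cor:part}
Suppose $\Phi$ is revealing, $(\zeta,u_1)$ is one-to-one, and $\supp\pi_z=\zeta^{-1}(z)$ for all $z$. Then every admissible belief is a mixture of the $\pi_z$, and the $\pi_z$ are exactly the admissible beliefs with minimal support. Hence $\Phi$ determines the cells, the belief in each cell, each $u_0(\cdot,z)$ up to location and scale, and the effect of price changes on average net surplus in the same units.
\end{corollary}

A covariate is known to the DMs precisely when it is constant on each minimal support. The true partition is identified as the finest one consistent with the data. Coarser ones cannot always be excluded, because knowing a covariate is equivalent to learning it for free. Rational expectations becomes testable: one compares $\pi_z$ with the observed distribution of $\omega$ in the cell.

The proof of Theorem \ref{th:main} adds to a smooth population a small group of DMs who are at an entry point at an observed price. The smooth part cannot cancel the kink that this group creates. The resulting violation of \eqref{eq:sym} persists under small changes in $F$, so the conclusion does not require $F$ to have atoms. Some condition on $F$ is needed: if nobody acquires information at any price in $\mathcal X$, all beliefs on a cell are admissible.

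\subsection{Identification with a cost shifter}

Now take a single cell and add an observed cost shifter $x_c$, so that $\Lambda=\lambda(x_c)+\varepsilon_2$. The belief, the index and $F$ do not depend on $x_c$. Genericity can then be replaced by explicit conditions.

\begin{theorem}\label{th:shift}
Suppose $\varepsilon_1$ is bounded, and $\lambda(x_c)$ takes infinitely many values and is bounded away from zero. Suppose $\varepsilon_0=\varepsilon_0'+\varepsilon_0''$, where $\varepsilon_0''$ is non-degenerate normal and independent of $(\varepsilon_0',\varepsilon_2)$. Then, for every law of $(\varepsilon_0',\varepsilon_2)$, any pair $(h,\nu)$ that satisfies \eqref{eq:sym} at all values of $x_c$ satisfies (R1) and (R2).
\end{theorem}

The values of $\lambda$ need not be known and may lie in an arbitrarily short interval. In a competing model, information costs may depend on $x_c$ in any way.

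\subsection{Finitely many states}

Let $\Omega$ be finite, $(\zeta,u_1)$ one-to-one and $\supp\pi_z=\zeta^{-1}(z)$. Let prices enter linearly, $u_0(x,z)=c(z)x+b(z)$. Choose test functions $\psi_1,\psi_2,\ldots$ whose span is $C^1$-dense in $C^1_c(\operatorname{int}\mathcal X)$, with $\|\nabla\psi_l\|_\infty\le2^{-l}$. Define
\[
M_{(l,j,k),\omega}=\int\bigl[\Phi_j(x,\omega)\,\partial_k\psi_l(x)-\Phi_k(x,\omega)\,\partial_j\psi_l(x)\bigr]dx,
\]
and let $G=M'M$, an $|\Omega|\times|\Omega|$ matrix.

\begin{theorem}\label{th:finite}
(i) Under (a) or (b), $\operatorname{rank}G=|\Omega|-|\mathcal Z|$ for an open dense set of $F$. On a line segment with one endpoint in this set, the equality fails at no more than $|\Omega|$ points.

(ii) Under this rank condition, the orthogonal projection on the null space of $G$ is
\[
R=\sum_{z\in\mathcal Z}\pi_z\pi_z'/\|\pi_z\|^2 .
\]
Thus $R_{\omega\omega'}>0$ if and only if $\omega$ and $\omega'$ share a cell, and row $\omega$ of $R$ is proportional to $\pi_{\zeta(\omega)}$.

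(iii) Suppose also that we have $n$ i.i.d.\ observations, and that the covariates have a known density that is bounded away from zero on $\mathcal X\times\Omega$. Then the partition can be recovered with probability tending to one, and the beliefs have $\sqrt n$-consistent, asymptotically normal estimators.
\end{theorem}

\subsection{(Non-)identification of the remaining primitives}

By Theorem \ref{th:sharp}(ii), the uncertain payoffs $u_1$ cannot be identified while information costs are unrestricted. If Shannon costs are imposed, Theorem 5.5 of \citet{KZ} identifies $u_1$ up to location and scale, under its support conditions, and can be combined with our results. We do not separate known covariates that shift the level of payoffs from those that shift costs. We also do not know whether Assumption \ref{as:var} can be dropped, or whether information sets are identified when $\mathcal Z$ is infinite and $F$ is common to all cells.

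\section{Conclusion}

When attention responds to prices, demand in a given state can violate Slutsky symmetry, and the DMs' prior is a weighting of states that removes the violation. We have shown that in an RI-ARUM it is generically the only one. Beliefs and information sets can therefore be learned from local price variation, without specifying the cost of information or the distribution of unobserved heterogeneity.

\appendix

\section{Proofs of Section \ref{sec:class}}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Fix a cell and a type. The expected net payoff of a given strategy is $h(x)\cdot\bar P$ plus a constant, where $\bar P$ is the $\nu$-average of its CCPs. Let $W(x)$ be the value at $x$, and let $\bar P(x)$ belong to the strategy chosen there. Then
\[
W(x')-W(x)\ge\bar P(x)\cdot(h(x')-h(x)).
\]
Exchanging $x$ and $x'$ shows that these differences are bounded uniformly in the type. Fix $x^0$ and let $\bar W(x)$ be the mean of $W(x)-W(x^0)$ over types. The inequality then holds with $\bar W$ and $\Phi_\nu$ in place of $W$ and $\bar P$. Hence
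\[
Q(u)=\sup_{x\in\mathcal X}\bigl\{\bar W(x)+\Phi_\nu(x)\cdot(u-h(x))\bigr\}
\]
is finite and convex, $Q\circ h=\bar W$, and $\Phi_\nu(x)\in\partial Q(h(x))$.

(ii) We use one type in each cell. Choose $0<\delta<1/(J+1)$ below all CCPs. Let $\xi$ be independent of $\omega$, equal to each $j\in\J$ with probability $\delta$, and equal to $*$ otherwise. Let the payoffs be $h_j(x_j)+u_{1,j}(\omega)+N\,1\{\xi=j\}$.

For each $x'\in\mathcal X$ there is one experiment. It reports $\xi$ if $\xi\ne*$, and otherwise reports $j$ with probability $(\Phi_j(x',\omega)-\delta)/(1-(J+1)\delta)$. Its report thus has law $\Phi(x',\omega)$ in state $\omega$. Its cost is
\[
c_0+h(x')\cdot\Phi_\nu(x')-Q(h(x'))+\int u_1(\omega)\cdot\Phi(x',\omega)\,\nu(d\omega),
\]
where $c_0$ makes all costs positive. Remaining uninformed is free.

After report $j$, the event $\xi=j$ has probability at least $\delta$, and $\xi=k$ is impossible for every other alternative $k$. For large $N$ the DM therefore follows the report. Her net payoff at $x$ is
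\[
(J+1)N\delta-c_0+Q(h(x'))+\Phi_\nu(x')\cdot(h(x)-h(x')),
\]
which is maximised at $x'=x$. Remaining uninformed yields $N\delta+O(1)$, which is smaller for large $N$.

(iii) The difference $Q(h(x'))-Q(h(x))$ lies between $\Phi_\nu(x)\cdot(h(x')-h(x))$ and $\Phi_\nu(x')\cdot(h(x')-h(x))$. Continuity gives the derivative, and a gradient is curl-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Distinct beliefs $\nu^1,\nu^2$ are linearly independent, so there are continuous $\phi_1,\phi_2$ with $\int\phi_i\,d\nu^l=1\{i=l\}$. Put
\[
\Psi(x,\omega)=\phi_2(\omega)\bigl[\Phi_{\nu^2}(x)-\Phi_{\nu^2}(x^*)\bigr]-\phi_1(\omega)\bigl[\Phi_{\nu^1}(x)-\Phi_{\nu^1}(x^*)\bigr].
\]
Near $x^*$, both $\Phi+\Psi$ and $\Phi-\Psi$ are CCPs bounded away from zero. The $\nu^1$-average of the first and the $\nu^2$-average of the second are constant in $x$. Apply Theorem \ref{th:sharp}(ii) to each, with a single cell and a linear $Q$.
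\end{proof}

\section{Proofs of Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Derivatives of $\tau_j/(q\cdot\tau)$ of order at most one in $q$, and of any order in $\theta$, are bounded on $\Delta$ by a polynomial in $\|V\|$ times $e^{4\theta\|V\|_\infty}$. For small $\theta_0$ we may therefore differentiate $g$ and $p_\nu$ under the expectation on $\Delta\times[0,\theta_0]$, and their Taylor expansions in $\theta$ hold in $C^1(\Delta)$. The bounds are uniform over cells, and $g$ and $\nabla g$ are continuous in $z$.

(i) Define $c$ by $e^{\theta c}=\sum_lP^0_le^{\theta v_l}$. The $j$th partial derivative of \eqref{eq:prog} is $e^{\theta(v_j-c)}g_j(q)$. By concavity, $P^0$ is optimal if and only if these derivatives are at most one, with equality on the support of $P^0$; these are the conditions of \citet{CDL}. They say that $v_j-c\le T_j(q)$, with equality if $q_j>0$. Conversely, if $q$ and some $c$ satisfy these inequalities, then $P^0_j=q_jg_j(q)$ is a probability vector that induces $q$ and is optimal.

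(ii) Up to terms common to all $j$,
\[
\log g_j=\theta m_j+\tfrac12\theta^2\Var(V_j-q\cdot V)+O(\theta^3),
\]
which gives \eqref{eq:T}. The matrix $\Sigma$ is positive definite on $H_\J$, uniformly over cells by compactness. After reducing $\theta_0$, there is thus $c_1>0$ with
\begin{equation}\label{eq:pd}
\eta\cdot\nabla T\,\eta\ge c_1\theta\|\eta\|^2,\qquad\eta\in H_\J .
\end{equation}
This gives existence and uniqueness of $L_Sy$.

(iii) Let $(q,r)$ and $(q',r')$ correspond to $v$ and $v'$. Then
\[
(v-v')\cdot(q-q')=(T(q)-T(q'))\cdot(q-q')+r\cdot q'+r'\cdot q\ge c_1\theta\|q-q'\|^2 .
\]
So $q$ is Lipschitz, and so is $r_j=T_j-v_j-\min_l(T_l-v_l)$. Any limit point $(\dot q,\dot r)$ of their difference quotients in direction $y$ satisfies $\dot q\in H_\J$ and $y=\nabla T\dot q-\dot r$, together with
\[
\dot r_j=0\ \text{ if }q_j>0,\qquad \dot q_j=0\ \text{ if }r_j>0,\qquad \min(\dot q_j,\dot r_j)=0\ \text{ if }q_j=r_j=0 .
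\]
Two solutions of this system satisfy $(\dot q-\dot q')\cdot\nabla T(\dot q-\dot q')=-\dot r\cdot\dot q'-\dot r'\cdot\dot q\le0$. By \eqref{eq:pd}, $\dot q$ is unique, so the directional derivative exists. If no $j$ has $q_j=r_j=0$, it equals $L_Sy$ with $S=\supp q$. The remaining $v$ lie in finitely many Lipschitz images of sets of dimension $J-1$.

(iv) Here $k$ is the only index with $q_k=r_k=0$. If $(L_Sy)_k\ge0$, then $\dot q=L_Sy$ solves the system. If $(L_Sy)_k<0$, the solution cannot have $\dot r_k=0$, so $\dot q_k=0$ and $\dot q=L_{S\setminus k}y$. If $(L_Sy)_k=0$, then $L_Sy=L_{S\setminus k}y$ by uniqueness in (ii). Adding the derivatives in directions $y$ and $-y$ gives \eqref{eq:kink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
\emph{Step 1: the leading term.} For $t\in\R^\J$ put
\[
D_N(t)=\frac1{N!}\int(t\cdot u_1(\omega))^N(\nu-\pi)(d\omega).
\]
Call $S$ \emph{separating} if some $D_N$ is not identically zero on $H_S$. Since $u_1$ is bounded, moments determine its law. Hence $\J$ is separating, and $p_\nu=p_\pi$ on $\Delta_S$ whenever $S$ is not.

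At the true prior $p_{\pi,j}=q_jg_j$, so
\[
(\nabla p_\pi\,\eta)\cdot(\nabla T\,\eta')=-\frac1\theta\Bigl[\eta\cdot\nabla g\,\eta'+\sum_j\frac{q_j}{g_j}(\nabla g\,\eta)_j(\nabla g\,\eta')_j\Bigr].
\]
This is symmetric in $(\eta,\eta')$, because $\partial g_j/\partial q_l=-E_\pi[\tau_j\tau_l/(q\cdot\tau)^2]$. We may therefore replace $p_\nu$ by $p_\nu-p_\pi$ in the definition of $\kappa_S$. In particular $\kappa_S=0$ if $S$ is not separating. Also $\kappa_S=0$ if $|S|\le2$, since then $\dim H_S\le1$.

Let $S$ be separating. Let $n\ge1$ be the least $N$ for which $D_N$ does not vanish on $H_S$, and let $D$ be the restriction of $D_n$ to $\R^S$. In the relative interior of $\Delta_S$ write $q_j=e^{\beta_j}/\sum_{l\in S}e^{\beta_l}$, and let $\partial=(\partial/\partial\beta_j)_{j\in S}$. Then $q_j\tau_j/(q\cdot\tau)$ is $q_j$ evaluated at $\beta+\theta V$. The coefficient of $\theta^N$ in $p_\nu-p_\pi$ is therefore
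\[
\sum_{i\le N}\frac{E(\varepsilon_1\cdot\partial)^{N-i}}{(N-i)!}\,D_i(\partial)\,q .
\]
Since $\sum_{j\in S}\partial_jq=0$, any polynomial that vanishes on $H_S$ annihilates $q$. Thus $p_\nu-p_\pi=\theta^nf+O(\theta^{n+1})$ in $C^1(\Delta_S)$, where $f=D(\partial)q$ is a polynomial in $q$. Write $\langle\eta,\eta'\rangle=\eta\cdot\Sigma\eta'$, an inner product on $H_\J$. By \eqref{eq:T},
\[
\kappa_S=\theta^{n+1}\bigl(\kappa^0_S+O(\theta)\bigr),\qquad \kappa^0_S(\eta,\eta')=\langle\nabla f\,\eta,\eta'\rangle-\langle\nabla f\,\eta',\eta\rangle .
\]

Call $(S,k)$ a \emph{witness} if $S$ is separating, $\kappa^0_S\ne0$ at some point with support $S\setminus k$, and every proper subset of $S$ is non-separating or has at most two elements. It suffices to find a witness. Indeed, $\kappa_S$ is then non-zero at that point for all small $\theta$. It is also real analytic on the relative interior of $\Delta_{S\setminus k}$, since $|q\cdot\tau|\ge\sum_j\operatorname{Re}(q_j)\tau_j$ for complex $q$. So it is non-zero on an open dense subset.

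\emph{Step 2: the equation on a face.} Let $S$ be separating with $|S|\ge3$, and put $S'=S\setminus k$. Suppose $\kappa^0_S=0$ on the relative interior of $\Delta_{S'}$. From now on $\partial$ refers to the coordinates in $S'$, and the last argument of $D$ is coordinate $k$. Put
\[
b=e^{\beta_k},\qquad \gamma=\Bigl(\sum_{j\in S'}e^{\beta_j}\Bigr)^{-1},\qquad \bar q_j=e^{\beta_j}\gamma\quad(j\in S').
\]
Then $q_j=\bar q_j+b\,\partial_j\gamma+O(b^2)$ for $j\in S'$, and $q_k=b\gamma+O(b^2)$. Differentiation in $\beta_k$ multiplies the coefficient of $b^i$ by $i$. With $\bar f=D(\partial,0)\bar q$ and $\Gamma=D(\partial,1)\gamma$, it follows that at $b=0$
\[
f=\bar f,\qquad \frac{\partial q}{\partial b}=\gamma(\iota_k-\bar q),\qquad \frac{\partial f}{\partial b}=\partial\Gamma+\Gamma\iota_k .
\]

Let $\rho$ be the vector supported on $S'$, with coordinates summing to one, for which $\iota_k-\rho$ is orthogonal to $H_{S'}$ under $\langle\cdot,\cdot\rangle$. Evaluating $\kappa^0_S$ on $\partial q/\partial b$ and $\partial_l\bar q$ gives
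\begin{equation}\label{eq:face}
\langle\partial\Gamma+\Gamma\rho,\ \partial_l\bar q\rangle=\gamma\,\langle\partial_l\bar f,\ \rho-\bar q\rangle,\qquad l\in S'.
\end{equation}
All four vectors lie in $H_{S'}$; for the first this follows from $\sum_j\partial_j\Gamma=-\Gamma$. The vectors $\partial_l\bar q$ span $H_{S'}$.

We also need the following fact about polynomials $C$:
\begin{equation}\label{eq:symbol}
C(\partial)\gamma\equiv0\quad\Longrightarrow\quad C(t)=0\ \text{ whenever }\sum_{j\in S'}t_j=-1 .
\end{equation}
To prove it, take such a $t$ with all $t_j<0$. Then $e^{-t\cdot\beta}\gamma=\prod_j\bar q_j^{-t_j}$ is a positive function of $\beta$ modulo constant vectors. It decays exponentially, as do its derivatives. Integration by parts gives $\int e^{-t\cdot\beta}C(\partial)\gamma=C(t)\int e^{-t\cdot\beta}\gamma$. So $C$ vanishes on an open subset of the hyperplane, and hence on all of it.

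\emph{Step 3: no pair is separating.} Take a minimal separating $S$, so that $|S|\ge3$, and any $k\in S$. Then $\bar f=0$. If $(S,k)$ were not a witness, \eqref{eq:face} would give $(\partial_j+\rho_j)\Gamma=0$ for $j\in S'$. By \eqref{eq:symbol}, $(t_j+\rho_j)D(t,1)=0$ on the hyperplane $\sum_jt_j=-1$. The first factor is not identically zero there, because $|S'|\ge2$. So $D(t,1)$ vanishes there, and by homogeneity $D$ vanishes on $H_S$. This contradicts the choice of $n$.

\emph{Step 4: some pair is separating.} Suppose there is no witness. Let $S=\{i,j,k\}$ be any separating triple. Then Step 2 applies to each of its three edges. On the edge $S'=\{i,j\}$,
\[
\rho_j=1-\rho_i=\frac{\Cov(V_k-V_i,V_j-V_i)}{\Var(V_j-V_i)} .
\]
Put $d=D(\iota_j-\iota_i)$, so that $\bar f_j=d\,\partial_j^n\bar q_j$. The space $H_{S'}$ is one-dimensional, $\partial_j\bar q_j=\bar q_i\bar q_j$, and $\rho_j-\bar q_j=\rho_j\bar q_i-\rho_i\bar q_j$. So \eqref{eq:face} with $l=j$ reads
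\[
(\partial_j+\rho_j)\Gamma=d\,\bigl(\rho_je^{-\beta_j}-\rho_ie^{-\beta_i}\bigr)\,\partial_j^{n+1}\bar q_j .
\]
Since $\partial_j\bar q=-\partial_i\bar q$ and $\bar q_i+\bar q_j=1$,
\[
\partial_j^{n+1}\bar q_j=e^{\beta_j}(-\partial_i)^{n+1}\gamma=-e^{\beta_i}\partial_j^{n+1}\gamma .
\]
Now \eqref{eq:symbol} yields the polynomial identity
\begin{equation}\label{eq:poly}
(t_j+\rho_j)\,D(t_i,t_j,1)=d\,\bigl[\rho_j(-t_i)^{n+1}+\rho_i\,t_j^{n+1}\bigr],\qquad t_i+t_j=-1 .
\end{equation}
If $d=0$, then $D$ vanishes on $H_S$. Hence $d\ne0$, and the pair $\{i,j\}$ is separating. Setting $t=-\rho$ in \eqref{eq:poly} gives
\[
\rho_i\rho_j\bigl[\rho_i^n-(-\rho_j)^n\bigr]=0 .
\]

If $\rho_j=0$, then \eqref{eq:poly} gives $D=d\,t_j^n$ on $H_S$. The covariance in the formula for $\rho_j$ is symmetric in $j$ and $k$, so the edge $\{i,k\}$ shows in the same way that $D$ is a multiple of $t_k^n$. This is impossible, as $n\ge1$ and $t_j,t_k$ are independent coordinates on $H_S$. Likewise $\rho_i\ne0$. Hence $|\rho_i|=|\rho_j|$, so both equal $1/2$. This means that $\Var(V_k-V_i)=\Var(V_k-V_j)$.

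Thus in every separating triple all three pairs are separating and have the same variance. A triple that contains a separating pair is separating. Starting from one separating pair and changing one element at a time, we reach every pair. All the variances are then equal, contrary to Assumption \ref{as:var}.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $f$ be Lipschitz near $x^*$ and suppose $\K f(x^*;\cdot)$ exists. Let $A(x)=\diag(a_j(x_j))$ be continuous. If $Af$ is curl-free near $x^*$, then $A(x^*)\K f(x^*;\cdot)$ is curl-free on $\R^J$.
\end{lemma}

\begin{proof}
Since $a_j$ depends only on $x_j$, the field $\tilde f=A(f-f(x^*))$ is curl-free near $x^*$. So is $y\mapsto[\tilde f(x^*+sy)+\tilde f(x^*-sy)]/s$ on any given ball, once $s$ is small. These fields converge locally boundedly to $A(x^*)\K f(x^*;\cdot)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kink}]
(i) Here $P_\nu=P_\pi$. This field is curl-free by Theorem \ref{th:sharp}, applied to a single DM with $x=v$. Use Lemma \ref{lem:blow}.

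(ii) By \eqref{eq:kink}, the field is linear on the half-space $(L_Sy)_k>0$, with matrix $B\nabla p_\nu(L_S-L_{S\setminus k})$. It suffices to make this matrix asymmetric.

If $B_{jj}\ne B_{kk}$, take $S=\{j,k\}$ and $q^*=\iota_j$, and put $\eta=\iota_k-\iota_j$. Then $L_{S\setminus k}=0$ and $L_Sy=\eta\,(\eta\cdot y)/(\eta\cdot\nabla T\eta)$. Moreover $\nabla p_\nu\,\eta=E_\nu[\tau_k/\tau_j]\,\eta$. The $(j,k)$ and $(k,j)$ entries of the matrix are therefore $-cB_{jj}$ and $-cB_{kk}$ for some $c>0$.

If $B$ is scalar, the laws of $u_1$ differ. Take $(S,k)$ from Theorem \ref{th:rigid}. On the open dense set given there, $\nabla p_\nu L_{S\setminus k}$ is symmetric and $\nabla p_\nu L_S$ is not.
\end{proof}

\section{Proofs of Section \ref{sec:id}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Phi^e(x,\omega)$ be the CCPs of a DM of type $e=(e_0,e_2)$, so that $\Phi=\int\Phi^e\,F_{\zeta(\omega)}(de)$. The integrand is bounded and jointly continuous. Hence $\Phi$ depends continuously on $F$, uniformly on $\mathcal X\times\Omega$.

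A \emph{probe} consists of an interior point $x^*$ and continuous maps $\phi:\mathcal Z\to[0,1]$ and $e:\mathcal Z\to\mathcal E$. We require that $\lambda(z)+e_2(z)\ge1/\theta_0$, and that the kink $k(y,\omega)$ of $x\mapsto\Phi^{e(\zeta(\omega))}(x,\omega)$ at $x^*$ be continuous in $\omega$. Under (b) we allow only $\phi\equiv1$ and constant $e$; continuity then follows from Lemma \ref{lem:geo}(iii), as $\mathcal Z$ is finite. A pair $(A,\nu)$, with $A=\diag(a_j(x_j))$, \emph{passes} the probe if
\begin{equation}\label{eq:probe}
y\mapsto A(x^*)\int\phi(\zeta(\omega))\,k(y,\omega)\,\nu(d\omega)
\end{equation}
is curl-free. For an index $h$ we take $a_j=h_j'$.

\emph{Step 1: for a residual set of $F$, every solution of \eqref{eq:sym} passes every probe.} Consider the pairs $(A,\nu)$ in which each $a_j$ is $N$-Lipschitz and bounded by $N$. With the uniform and weak topologies, they form a compact metric space. As $N$ ranges over the integers, these spaces contain all pairs $(h,\nu)$.

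For a probe, a test function and two coordinates, the integral $C(A,\nu)$ in the definition of a curl-free field, applied to \eqref{eq:probe}, is continuous. The pairs that fail some probe form the union of the open sets $\{C\ne0\}$. By the Lindel\"of property, they are covered by countably many compact sets $\mathcal C$, each of the form $\{|C|\ge c\}$ with $c>0$ and a single probe.

Fix such a set $\mathcal C$. Let $\mathcal B$ be the set of $F$ for which $A\Phi_\nu$ is curl-free for some $(A,\nu)\in\mathcal C$. By continuity and compactness, $\mathcal B$ is closed in the bounded Lipschitz metric. We show that it has empty interior.

Given $F$, add a small independent non-degenerate normal vector to $\varepsilon_0$ to obtain a nearby $F^0$. Its CCPs have a jointly continuous $x$-derivative. For small $\alpha>0$ put
\[
F^\alpha_z=(1-\alpha\phi(z))\,F^0_z+\alpha\phi(z)\,\delta_{e(z)} .
\]
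Under $F^\alpha$, the function $\Phi_\nu$ is Lipschitz. By dominated convergence its kink at $x^*$ is $\alpha\int\phi\,k\,d\nu$. If $A\Phi_\nu$ is curl-free, Lemma \ref{lem:blow} shows that $(A,\nu)$ passes the probe, and so is not in $\mathcal C$. Hence $F^\alpha\notin\mathcal B$.

For densities, $F^0$ can be taken close to $F$ in $L^1$, uniformly in $z$, because $\{F_z\}$ is compact in $L^1$. Replace $\delta_{e(z)}$ by the uniform distribution on $e(z)+[0,s]^{J+1}$. For small $s$ the result is still outside the closed set $\mathcal B$, and it is within $2\alpha$ of $F^0$ in $L^1$.

So $\mathcal B$ is closed and nowhere dense in either metric. Removing the countably many sets $\mathcal B$ proves Step 1. Mixing $\Phi$ with fixed CCPs that have a continuous $x$-derivative only multiplies the kink by a positive constant, so the argument covers that case too.

It remains to show that a pair $(h,\nu)$ that passes every probe satisfies (R1) and (R2). Put $U_z=\nabla_xu_0(x^*,z)$ and $B_z=A(x^*)U_z^{-1}$, both diagonal. For known payoffs $v$ and inverse cost $\theta$, let
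\[
f_z(v,\theta)(y)=A(x^*)\,\K P_{\nu_z}(v;U_zy).
\]
By a change of variables, this field is curl-free if and only if $B_z\K P_{\nu_z}(v;\cdot)$ is. Call $z$ \emph{faulty at $x^*$} if $B_z$ is not scalar or (R1) fails. If $z$ is not faulty at a dense set of points, then $h_j'(x_j)/\partial_ju_{0,j}(x_j,z)$ is the same for all $j$ at every $x$. The ratios depend on different variables and $J\ge2$, so they are constant. This gives (R2) as well as (R1).

\emph{Step 2: specification (a).} Take any $S$ with $|S|\ge2$ and $k\in S$. Take a rational $x^*$, a rational $q^*$ with support $S\setminus k$, and a rational $\theta\le\theta_0$ with $1/\theta\ge\max_z\lambda(z)$. Let $v^*(z)=T^z(q^*,\theta)-\sum_{l\notin S}\iota_l$, where $T^z$ is the map $T$ of cell $z$. Put
\[
e(z)=\bigl(v^*(z)-u_0(x^*,z),\ 1/\theta-\lambda(z)\bigr).
\]
By Lemma \ref{lem:geo}(iv), this defines a probe for every $\phi$. Since $\phi$ is arbitrary and countably many test functions suffice, $f_z(v^*(z),\theta)$ is curl-free for $\mu$-almost every $z$. One null set serves for all the countably many choices. By Corollary \ref{cor:kink}(ii), no $z$ outside it is faulty at any rational $x^*$.

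\emph{Step 3: specification (b).} Fix an interior $x^*$ at which the pairs $(u_0(x^*,z),\lambda(z))$ are distinct. Let $\mathcal Z'$ be the set of faulty cells with $\mu(z)>0$, and suppose it is non-empty. Put $\theta_z=1/(\lambda(z)+e_2)$. By Corollary \ref{cor:kink}(i) the other cells contribute curl-free fields to \eqref{eq:probe}. So for all $e_0$ and all large $e_2$,
\begin{equation}\label{eq:sum}
\sum_{z\in\mathcal Z'}\mu(z)\,f_z\bigl(u_0(x^*,z)+e_0,\theta_z\bigr)\quad\text{is curl-free}.
\end{equation}
We isolate one cell by combining several values of $e_0$.

Let $u^*$ be one of the values of $u_0(x^*,\cdot)$ on $\mathcal Z'$. Let $\mathcal Z^*\subseteq\mathcal Z'$ be the cells with this value, and let $z^*$ be the one among them with the lowest $\lambda$. For $z\in\mathcal Z'\setminus\mathcal Z^*$, the vector $d_z=u_0(x^*,z)-u^*$ is not constant on $\J$. Choose $l(z)$ with a positive gap $\max_jd_{z,j}-d_{z,l(z)}$. Choose distinct positive numbers $s_0,\ldots,s_J$, each less than half of every such gap.

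Take $(S,k)$ from Corollary \ref{cor:kink}(ii) for $z^*$, take $j\in S\setminus k$, and let $e_2$ be large. By Lemma \ref{lem:geo}(i), a DM considers only $j$ if and only if
\[
v_j-v_l\ge\theta^{-1}\log E_\pi e^{\theta(V_l-V_j)}\qquad\text{for all }l\ne j .
\]
The right-hand sides are strictly increasing in $\theta$. At $v=T(\iota_j,\theta_{z^*})$ the inequalities hold with equality for $z^*$, and therefore strictly for every other cell of $\mathcal Z^*$. Entry points of the kind given by Corollary \ref{cor:kink}(ii) lie arbitrarily close to this point. So there is $v^*=-m+O(1/e_2)$ such that $f_{z^*}(v^*,\theta_{z^*})$ is not curl-free, while $f_z(v^*,\theta_z)=0$ for the other cells of $\mathcal Z^*$.

For $I\subseteq\J$, put $e_0=v^*-u^*+\sum_{l\in I}s_l\iota_l$ in \eqref{eq:sum}. Multiply by $(-1)^{|I|}$ and sum over $I$. By Lemma \ref{lem:geo}(i) and \eqref{eq:T}, there is a constant $c$ such that $l$ is not considered when $v_l+m_l<\max_i(v_i+m_i)-c\theta$. On that region $q(v)$ does not depend on $v_l$. For large $e_2$ this has two consequences.
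\begin{itemize}
\item For $z\in\mathcal Z'\setminus\mathcal Z^*$, alternative $l(z)$ is not considered near any of these points. The terms with and without $l(z)\in I$ cancel.
\item For $z\in\mathcal Z^*$ and $I\ne\varnothing$, only the alternative in $I$ with the largest $s_l$ is considered nearby. The term is zero.
\end{itemize}
The alternating sum is therefore $\mu(z^*)f_{z^*}(v^*,\theta_{z^*})$, which is not curl-free. This contradicts \eqref{eq:sum}. Hence no cell with $\mu(z)>0$ is faulty at $x^*$, and such points $x^*$ are dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:part}]
Each $\pi_z$ is admissible by Theorem \ref{th:sharp}(i). Let $\nu$ be admissible. Since $u_1$ is one-to-one on each cell, Theorem \ref{th:sharp}(iii) and (R1) give $\nu=\int\pi_z\,\mu(dz)$.

Let $z\in\supp\mu$ and let $O$ be an open set that meets $\zeta^{-1}(z)$. Then $\pi_z(O)>0$. By weak continuity $\pi_{z'}(O)>0$ for $z'$ near $z$, so $\nu(O)>0$. Thus $\supp\nu=\zeta^{-1}(\supp\mu)$, which is minimal exactly when $\mu$ is a point mass. The remaining claims follow from (R2) with $\nu=\pi_z$, and from Theorem \ref{th:sharp}(i) and (iii).
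\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shift}]
Put $\Pi(u,\lambda)=E\,P_\nu(u+\varepsilon_0,1/(\lambda+\varepsilon_2))$. Because of the normal component, $\Pi$ is real analytic in $u$. Condition \eqref{eq:sym} says that
\begin{equation}\label{eq:shift}
\diag\bigl(h_j'/u_{0,j}'\bigr)\,\nabla_u\Pi(u_0(x),\lambda)\ \text{ is symmetric for all }x\in\mathcal X,
\end{equation}
at every value $\lambda=\lambda(x_c)$.

\emph{Step 1: \eqref{eq:shift} holds on an unbounded set $\mathcal L$ of values of $\lambda$.} Since $V$ is bounded, $T$ and $p_\nu$ are real analytic near $\Delta\times[0,\infty)$, and Lemma \ref{lem:geo}(i) holds for every $\theta>0$.

The map $(q,r)\mapsto T(q)-r$ on $\Delta_S\times\R_+^{\J\setminus S}$ has an invertible differential for every $\theta>0$. To see this, let $\eta\in H_S$ and suppose $(\nabla T\eta)_j=c$ for all $j\in S$. With $\eta'=\eta-\theta cq$, this says that $E_\pi[\tau_j(\eta'\cdot\tau)/(q\cdot\tau)^2]=0$ for $j\in S$. Multiply by $\eta_j'$ and sum. Linear independence gives $\eta'=0$, and summing coordinates gives $c=0$ and $\eta=0$.

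The Jacobian determinant thus has constant sign, and its absolute value $j_S(q,\theta)$ is analytic up to $\theta=0$. With $\varphi$ the density of $\varepsilon_0''$,
\[
E\,P_\nu(u+\varepsilon_0'',\theta)=\sum_S\int_{\Delta_S}\int_{\R_+^{\J\setminus S}}p_\nu(q,\theta)\,\varphi\bigl(T(q,\theta)-r-u\bigr)\,j_S(q,\theta)\,dr\,dq .
\]
The function $\varphi$ is entire, with Gaussian decay on strips. For any $\theta_1$, this expression and its $u$-gradient therefore extend to holomorphic functions of $\theta$ near $[0,\theta_1]$, bounded uniformly in $u$. Averaging over $(\varepsilon_0',\varepsilon_2)$ shows that $\nabla_u\Pi$ is real analytic in $\lambda>0$. The values $\lambda(x_c)$ are either unbounded or have a positive accumulation point. In the second case \eqref{eq:shift} holds for all $\lambda>0$.

\emph{Step 2: the index.} As $\theta\to0$, $P_{\nu,j}(v,\theta)\to1\{j=\arg\max_l(v_l+m_l)\}$ for almost every $v$. So as $\lambda\to\infty$, $\nabla_u\Pi$ converges to the Jacobian of a mixture of multinomial probit models. That Jacobian is symmetric, with strictly negative off-diagonal entries. By \eqref{eq:shift}, $h_j'/u_{0,j}'$ does not depend on $j$, which gives (R2). For $\lambda\in\mathcal L$, the matrix $\nabla_u\Pi$ is then symmetric on an open set of $u$, and by analyticity for all $u$.

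\emph{Step 3: the belief.} Suppose (R1) fails, and take $S$ from Theorem \ref{th:rigid}. Regard $\Pi(\cdot,\lambda)$, $\lambda\in\mathcal L$, as a field on $\R^\J$. It is still curl-free, since it is invariant to common shifts and its components sum to one. Let $u_l\to-\infty$ for $l\notin S$. By Lemma \ref{lem:geo}(i) and bounded convergence, the limit is the corresponding field for the choice set $S$, and it is curl-free. We may thus assume $S=\J$.

Fix $j,k$. For small $\theta$, let $c(v,\theta)=\partial_kP_{\nu,j}-\partial_jP_{\nu,k}$, which is defined almost everywhere because $P_\nu$ is Lipschitz. By Lemma \ref{lem:geo}(iii) and Theorem \ref{th:rigid}, it vanishes outside the compact set $T(\Delta,\theta)$. Its Fourier transform is
\[
\hat c(t,\theta)=\int_\Delta e^{it\cdot T(q,\theta)}\,c(T(q,\theta),\theta)\,j_\J(q,\theta)\,dq .
\]
By Cramer's rule, the product of the last two factors is a polynomial in the entries of $\nabla p_\nu$ and $\nabla T$. Hence $\hat c(t,\cdot)$ is analytic up to and including $\theta=0$, and $c(\cdot,\theta)$ is bounded in $L^1$.

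For large $\lambda\in\mathcal L$ we have $E\,c(u+\varepsilon_0,1/(\lambda+\varepsilon_2))=0$ for all $u$, and so
\[
E\bigl[e^{-it\cdot\varepsilon_0}\,\hat c\bigl(t,1/(\lambda+\varepsilon_2)\bigr)\bigr]=0 .
\]
Take $t$ near zero, so that $Ee^{-it\cdot\varepsilon_0}\ne0$. Suppose $\hat c(t,\theta)=b\theta^N+O(\theta^{N+1})$ with $b\ne0$. Multiply the last display by $\lambda^N$ and let $\lambda\to\infty$ in $\mathcal L$. Dominated convergence gives $b\,Ee^{-it\cdot\varepsilon_0}=0$, which is false. So $\hat c(t,\cdot)$ vanishes for all $t$ near zero, and then for all $t$, since $\hat c$ is entire in $t$. Thus $c=0$ for all $j,k$. By continuity $\kappa_\J$ vanishes on $\Delta$, contradicting Theorem \ref{th:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
(i) For $\nu\in\R^\Omega$, $G\nu=0$ if and only if $\Phi_\nu$ is curl-free. Each $\pi_z$ is therefore in the null space, and the rank is at most $|\Omega|-|\mathcal Z|$. Suppose $\Phi$ is revealing and $G\nu=0$. For large $N$, the vector $\nu+N\sum_z\pi_z$ is positive. After normalisation it satisfies \eqref{eq:sym} with $h(x)=x$, so by (R1) it is a mixture of the $\pi_z$. The bound on the rank is thus attained.

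By Theorem \ref{th:main} this happens on a dense set of $F$. It happens exactly when some minor of $M$ of order $|\Omega|-|\mathcal Z|$ is non-zero, which is an open condition. Since $M$ is affine in $F$, such a minor is a polynomial of degree at most $|\Omega|$ along any line segment.

(ii) The $\pi_z$ have disjoint supports, so they form an orthogonal basis of the null space.

(iii) Let $f$ be the density of the covariates. Estimate $M$ by
\[
\hat M_{(l,j,k),\omega}=\frac1n\sum_{i=1}^n\frac{1\{\omega_i=\omega\}}{f(x_i,\omega)}\bigl[1\{Y_i=j\}\,\partial_k\psi_l(x_i)-1\{Y_i=k\}\,\partial_j\psi_l(x_i)\bigr].
\]
This is a mean of bounded i.i.d.\ elements of $\ell^2$ with expectation $M$. By the central limit theorem in Hilbert space, $\hat G=\hat M'\hat M$ is $\sqrt n$-consistent and asymptotically normal.

Let $\hat R$ project on the eigenvectors of $\hat G$ with eigenvalues below $n^{-1/4}$. With probability tending to one, these are the $|\mathcal Z|$ smallest. The corresponding projection is a smooth function of $\hat G$ near $G$, so $\hat R$ is $\sqrt n$-consistent and asymptotically normal for $R$. Assign $\omega$ and $\omega'$ to the same cell if $\hat R_{\omega\omega'}>n^{-1/4}$, and estimate $\pi_{\zeta(\omega)}$ by row $\omega$ of $\hat R$ divided by its sum. The claims follow from (ii) and the delta method.
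\end{proof}

\end{document}
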